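\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\loctitle}[1]{\bigskip\noindent\textbf{#1}\medskip}

\title[Biggest Siegel disks and averages of critical orbits]{Averaging critical orbits shows that the biggest bounded type Siegel disks touch every critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buff, Ch\'eritat and Roesch proved that, among monic polynomials of degree $d$ with a Siegel disk at $0$ of a given bounded type rotation number, the largest conformal radius is attained by a polynomial whose critical points all lie on the boundary of the disk. We give a short proof. It approximates the conformal radius by averages along critical orbits and applies the maximum modulus principle once. The method also shows that \emph{every} maximizer has this property, which answers a question of theirs.
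\end{abstract}

\maketitle

\tableofcontents

\section{Definitions and main result}

\subsection{Statement}

Throughout, $d\geq 2$ is an integer, $\theta$ is an irrational number of bounded type, and $\rho=e^{2\pi i\theta}$. Let $\cP$ be the space of polynomials
\[ P(z)=\rho z+a_2z^2+\cdots+a_{d-1}z^{d-1}+z^d .\]
By Siegel's theorem, the Fatou component of $P\in\cP$ containing $0$ is a \emph{Siegel disk} $\Delta(P)$: there is a conformal isomorphism $\phi:\D\to\Delta(P)$ with $\phi(0)=0$ and $\phi(\rho z)=P(\phi(z))$. It is unique up to precomposition by a rotation, and
\[ \rad(P)=|\phi'(0)| \]
is the \emph{conformal radius} of $\Delta(P)$ at $0$.

A \emph{$K$-quasicircle} is the image of the unit circle by a $K$-quasiconformal homeomorphism of the Riemann sphere. Like \cite{BCR}, we start from the following theorem. It is the only non-classical result that we use. Shishikura announced it for polynomials, and the uniform version below is a special case of the Main Theorem of \cite{Zhang}.

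\begin{theorem}[Shishikura, Zhang]\label{thm:SZ}
There is a constant $K=K(d,\theta)$ such that, for every $P\in\cP$, the boundary of $\Delta(P)$ is a $K$-quasicircle and passes through a critical point of $P$.
\end{theorem}

Following \cite{BCR}, we write $I_{d-1}$ for the set of $P\in\cP$ whose $d-1$ critical points all belong to $\partial\Delta(P)$. Our purpose is to give a simple proof of the main result of that article.

\begin{maintheorem}[Buff, Ch\'eritat, Roesch]
We have
\[ \sup_{P\in\cP}\rad(P)=\max_{P\in I_{d-1}}\rad(P). \]
\end{maintheorem}

The proof in \cite{BCR} runs two inductions on the critical points: all but one are made periodic, and these are then brought to the boundary one at a time. It relies on holomorphic motions, on the Dujardin--Favre classification of passive critical points, on a Thurston type rigidity theorem of Zhang, and on several lemmas of plane topology.

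None of these is needed here. Each critical point $c$ provides a polynomial function of the parameter,
\[ \frac1N\sum_{n=0}^{N-1}\rho^{-n}P^n(c), \]
whose modulus is close to $\rad(P)$ when $c\in\partial\Delta(P)$ and $N$ is large. Suppose that, near some parameter, only $k\leq d-2$ of the critical points can be on the boundary. Asking their $k$ averages to keep constant ratios imposes $k-1$ equations in dimension $d-2$, so it leaves at least a curve. Along this curve a single polynomial approximates $\rad$, \emph{whichever critical point is on the boundary}, and the maximum principle applies.

A few more lines give a stronger statement, which answers Question~(2) in Section~4 of \cite{BCR}.

\begin{theorem}\label{thm:all}
Every polynomial that maximizes $\rad$ on $\cP$ belongs to $I_{d-1}$.
\end{theorem}

\subsection{Application}

In \cite{BCR}, the Main Theorem serves to reduce Douady's conjecture, that the Bruno condition is optimal for polynomials of every degree, to a statement about $I_{d-1}$. Dudko, Luo and Zhang \cite{DLZ} have since announced a proof of the conjecture that combines this reduction with their multicritical pseudo-Siegel bounds. Section~\ref{sec:pf} can replace the original proof of the Main Theorem in that argument. It uses no result of \cite{BCR} or \cite{DLZ}.

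\subsection{Acknowledgments}

Several ideas are borrowed. From \cite{BCR} come the parameter space $\Lambda$, the use of Koebe's theorem at infinity, and the plan of applying a maximum principle on algebraic curves in $\Lambda$. The curves there are defined by critical orbit relations. That article also approximates $\log\rad(P)$ numerically by a Birkhoff average, and it records Dujardin's remark that the Main Theorem would follow from locating the support of the Monge--Amp\`ere measure of $-\log\rad$. For $d=3$ this support was determined by Ch\'eritat \cite{Cheritat}. Deducing continuity of the boundary from uniform quasiconformal bounds is done in \cite{Zakeri} for $d=3$ and in \cite{BCR} in general. We reprove the version we need as Lemma~\ref{lem:cont}.

Averaging $\rho^{-n}P^n$ is a classical way to linearize a stable neutral fixed point. Evaluated at a critical point, it is a neutral analogue of the function $\lim\rho^{-n}P^n(c)$ that Yoccoz \cite{Yoccoz} used for $|\rho|<1$. Testing the maximum principle on the zero set of a few functions is the idea behind Basener's generalized Shilov boundary \cite{Basener}. Representing measures, which appear in the proof of Theorem~\ref{thm:all}, are a standard tool for uniform algebras.

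\section{Proof of the main theorem}\label{sec:pf}

If $d=2$, then $\cP$ has a single element, which lies in $I_1$ by Theorem~\ref{thm:SZ}. We assume from now on that $d\geq3$.

\subsection{Preliminary results}

For $\lambda=(c_1,\ldots,c_{d-1})\in\C^{d-1}$, let $P_\lambda$ be the polynomial with $P_\lambda(0)=0$ and $P'_\lambda(z)=d(z-c_1)\cdots(z-c_{d-1})$. Then $\lambda\mapsto P_\lambda$ maps the hypersurface
\[ \Lambda=\big\{\lambda\in\C^{d-1}\,;\ c_1\cdots c_{d-1}=(-1)^{d-1}\rho/d\big\} \]
onto $\cP$. No coordinate vanishes on $\Lambda$. We write $c_j(\lambda)$ for the $j$-th coordinate when the parameter needs to be specified. For $\lambda\in\Lambda$, set $\Delta_\lambda=\Delta(P_\lambda)$ and $r(\lambda)=\rad(P_\lambda)$, and let
\[ E_j=\{\lambda\in\Lambda\,;\ c_j\in\partial\Delta_\lambda\},\qquad Z=E_1\cap\cdots\cap E_{d-1}. \]
The sets $E_j$ cover $\Lambda$ by Theorem~\ref{thm:SZ}, and $Z$ is the preimage of $I_{d-1}$.

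We need two size estimates. The filled Julia set of a monic polynomial has capacity $1$, and a continuum has diameter at most $4$ times its capacity \cite[Theorems 6.5.1 and 5.3.2]{Ransford}. Hence
\begin{equation}\label{eq:four}
\ov\Delta_\lambda\subset\ov B(0,4).
\end{equation}
Since $\Delta_\lambda$ contains no critical point, Koebe's theorem gives $r(\lambda)\leq4\min|c_j|$. Moreover $(\min|c_j|)^{d-2}\max|c_j|\leq 1/d$. So, with $\|\cdot\|$ the Euclidean norm,
\begin{equation}\label{eq:decay}
r(\lambda)^{d-2}\,\|\lambda\|\ \text{ is bounded on }\Lambda .
\end{equation}

Let $\cA$ be the space of continuous functions on $\ov\D$ that are holomorphic in $\D$, with the supremum norm. As $\Delta_\lambda$ is a Jordan domain, its linearizing maps extend to homeomorphisms $\ov\D\to\ov\Delta_\lambda$. For $\lambda\in E_j$, let $\phi_{\lambda,j}\in\cA$ be the one that sends $1$ to $c_j$. Thus
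\begin{equation}\label{eq:orbit}
\phi_{\lambda,j}(\rho^n)=P_\lambda^n(c_j)\quad(n\geq0),\qquad |\phi_{\lambda,j}'(0)|=r(\lambda).
\end{equation}

\begin{lemma}[Recognizing the linearizing map]\label{lem:recog}
Let $\lambda\in\Lambda$. Assume that $\psi\in\cA$ satisfies $\psi(0)=0$, $\psi(1)=c_j$ and $\psi(\rho z)=P_\lambda(\psi(z))$ on $\ov\D$. Then $\lambda\in E_j$ and $\psi=\phi_{\lambda,j}$.
\end{lemma}

\begin{proof}
As $c_j\neq0$, the map $\psi$ is not constant. So $\psi(\D)$ is a bounded domain that contains $0$ and is invariant under $P_\lambda$. By Montel's theorem it lies in the Fatou set, hence in $\Delta_\lambda$. The critical point $c_j=\psi(1)$ is therefore in $\ov\Delta_\lambda\setminus\Delta_\lambda$, that is, $\lambda\in E_j$. The map $\phi_{\lambda,j}^{-1}\circ\psi\in\cA$ commutes with $z\mapsto\rho z$, so its power series reduces to the linear term. It fixes $1$, so it is the identity.
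\end{proof}

\begin{lemma}[Continuity]\label{lem:cont}
Each $E_j$ is closed, and $\lambda\mapsto\phi_{\lambda,j}$ is continuous from $E_j$ to $\cA$. Consequently $r$ is continuous on $\Lambda$ and $Z$ is compact.
\end{lemma}

\begin{proof}
Let $\lambda_n\in E_j$ tend to $\lambda\in\Lambda$, and write $\phi_n=\phi_{\lambda_n,j}$ and $c=c_j(\lambda)$. It is enough to find a subsequence of $(\phi_n)$ that converges in $\cA$. Indeed, Lemma~\ref{lem:recog} then shows that $\lambda\in E_j$ and that the limit is $\phi_{\lambda,j}$.

By \eqref{eq:four}, the $\phi_n$ are uniformly bounded. After extraction, their values at $0$, $1$ and $\rho^{-1}$ converge to $0$, $c$ and some $w$ with $P_\lambda(w)=c$. These three limits are distinct. First, $c\neq0$, and hence $w\neq0$. Next, if $w=c$, then $c$ is a superattracting fixed point of $P_\lambda$. A small disk around $c$ is then mapped into itself by $P_{\lambda_n}$ for large $n$, which is impossible since it contains the Julia point $c_j(\lambda_n)$. By Theorem~\ref{thm:SZ} and the compactness of normalized quasiconformal maps (Lemma~\ref{lem:qc}), a subsequence of $(\phi_n)$ converges in $\cA$.

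By \eqref{eq:orbit}, $r$ is now continuous on each of the finitely many closed sets $E_j$, hence on their union $\Lambda$. The set $Z$ is closed, and it is bounded by \eqref{eq:four}.
\end{proof}

For $N\geq1$ and $1\leq j\leq d-1$, define a polynomial on $\C^{d-1}$ by
\[ h_{N,j}(\lambda)=\frac1N\sum_{n=0}^{N-1}\rho^{-n}P_\lambda^n(c_j). \]

\begin{lemma}[Averages]\label{lem:av}
As $N\to\infty$, $|h_{N,j}|\to r$ uniformly on compact subsets of $E_j$.
\end{lemma}

\begin{proof}
The linear forms $T_N(\psi)=\frac1N\sum_{n=0}^{N-1}\rho^{-n}\psi(\rho^n)$ on $\cA$ have norm at most $1$. Summing a geometric series shows that $T_N(\psi)\to\psi'(0)$ when $\psi(z)=z^m$, $m\geq0$. Polynomials are dense in $\cA$, so this convergence holds for all $\psi\in\cA$, uniformly on compact subsets of $\cA$. By \eqref{eq:orbit} we have $h_{N,j}(\lambda)=T_N(\phi_{\lambda,j})$ on $E_j$, and Lemma~\ref{lem:cont} concludes the proof.
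\end{proof}

\subsection{Proof}

We first show that, outside $Z$, the function $r$ obeys the same maximum principle as the modulus of a holomorphic function. We then add a weight in order to produce a strict maximum.

\loctitle{Step 1.}

\begin{proposition}\label{prop:local}
Let $Q$ be a polynomial on $\C^{d-1}$ and $q\geq1$ an integer. If the function $r^q|Q|$ on $\Lambda$ has a strict local maximum at $\lambda_0$, then $\lambda_0\in Z$.
\end{proposition}

\begin{proof}
Suppose not. After renumbering the critical points, $\lambda_0$ belongs to $E_1,\ldots,E_k$ and to no other $E_j$, where $1\leq k\leq d-2$. Choose a closed ball $B\subset\C^{d-1}$ centered at $\lambda_0$, so small that it misses the closed sets $E_j$ with $j>k$ and that
\begin{equation}\label{eq:strict}
r(\lambda)^q|Q(\lambda)|<r(\lambda_0)^q|Q(\lambda_0)|\quad\text{for all }\lambda\in\Lambda\cap\partial B.
\end{equation}
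For $j\leq k$, Lemma~\ref{lem:av} gives $|h_{N,j}(\lambda_0)|\to r(\lambda_0)>0$. So for large $N$ we may set
\[ g_{N,j}=\frac{r(\lambda_0)}{h_{N,j}(\lambda_0)}\,h_{N,j}. \]
Then $g_{N,j}(\lambda_0)=r(\lambda_0)$, and $|g_{N,j}|\to r$ uniformly on $E_j\cap B$. The set
\[ A_N=\big\{\lambda\in\Lambda\,;\ g_{N,1}(\lambda)=\cdots=g_{N,k}(\lambda)\big\} \]
contains $\lambda_0$. Counting the equation of $\Lambda$, it is defined in $\C^{d-1}$ by $k<d-1$ polynomial equations. The maximum principle on $A_N$ (Lemma~\ref{lem:max}), applied to $g_{N,1}^q\,Q$, gives a point $\lambda_N\in A_N\cap\partial B$ with
\begin{equation}\label{eq:big}
|g_{N,1}(\lambda_N)|^q\,|Q(\lambda_N)|\geq r(\lambda_0)^q|Q(\lambda_0)|.
\end{equation}
Since the $E_j$ cover $\Lambda$, the point $\lambda_N$ lies in $E_j$ for some $j$, and $j\leq k$ by the choice of $B$. For this $j$, which may depend on $N$,
\[ |g_{N,1}(\lambda_N)|=|g_{N,j}(\lambda_N)|=r(\lambda_N)+o(1). \]
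By \eqref{eq:big} and the continuity of $r$, any cluster point of $(\lambda_N)$ contradicts \eqref{eq:strict}.
\end{proof}

\loctitle{Step 2.}

\begin{proposition}\label{prop:global}
Let $Q$ be a polynomial on $\C^{d-1}$ that is not identically zero on $\Lambda$. For every large enough integer $q$, the function $F(\lambda)=r(\lambda)^q\,|Q(\lambda)|\,\|\lambda\|$ attains its maximum over $\Lambda$ at a point of $Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:decay}, $F$ tends to $0$ at infinity as soon as $q>(d-2)(1+\deg Q)$. It then has a positive maximum, at some $\lambda_0\in\Lambda$. The Hermitian product $\ell(\lambda)=\langle\lambda,\lambda_0\rangle$ is a linear form in $\lambda$, and the Cauchy--Schwarz inequality gives, on $\Lambda$,
\[ (r^q|Q\ell|)(\lambda)\leq F(\lambda)\,\|\lambda_0\|\leq F(\lambda_0)\,\|\lambda_0\|=(r^q|Q\ell|)(\lambda_0). \]
Equality throughout forces $\lambda=t\lambda_0$ for some $t\in\C$, and the equation of $\Lambda$ then forces $t^{d-1}=1$. This leaves finitely many points, so $\lambda_0$ is a strict local maximum of $r^q|Q\ell|$. By Proposition~\ref{prop:local}, $\lambda_0\in Z$.
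\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $Q=1$ in Proposition~\ref{prop:global}. It shows that the compact set $Z$ is not empty. Let $M$ and $C$ be the maxima of $r$ and of $\|\cdot\|$ on $Z$. For every $\lambda\in\Lambda$ and all large $q$, the proposition gives
\[ r(\lambda)^q\,\|\lambda\|\leq C M^q. \]
Taking $q$-th roots and letting $q\to\infty$, we get $r(\lambda)\leq M$.
\end{proof}

\subsection{All maximizers}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Keep the notation $M$ and $C$, and let $\lambda_*\in\Lambda$ satisfy $r(\lambda_*)=M$. For any polynomial $Q$, Proposition~\ref{prop:global} gives $M^q|Q(\lambda_*)|\,\|\lambda_*\|\leq CM^q\max_Z|Q|$ for large $q$, that is,
\[ |Q(\lambda_*)|\leq\frac{C}{\|\lambda_*\|}\,\max_Z|Q|. \]
By the Hahn--Banach and Riesz theorems, there is a complex measure $\mu$ on $Z$ such that $Q(\lambda_*)=\int Q\,d\mu$ for all polynomials $Q$. Fix $j$ and set
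\[ \psi(z)=\int_Z\phi_{\lambda,j}(z)\,d\mu(\lambda). \]
Then $\psi\in\cA$ by Lemma~\ref{lem:cont}, and $\psi(0)=0$. As $P^n_\lambda(c_j)$ is a polynomial in $\lambda$, \eqref{eq:orbit} yields
\[ \psi(\rho^n)=\int_Z P_\lambda^n(c_j(\lambda))\,d\mu(\lambda)=P_{\lambda_*}^n(c_j(\lambda_*))\qquad(n\geq0). \]
In particular $\psi(1)=c_j(\lambda_*)$, and $\psi(\rho z)=P_{\lambda_*}(\psi(z))$ at each point $z=\rho^n$. These points are dense in the unit circle, so the identity holds on the circle, hence on $\ov\D$. Lemma~\ref{lem:recog} shows that $\lambda_*\in E_j$. Since $j$ was arbitrary, $\lambda_*\in Z$.
\end{proof}

\section{Auxiliary statements}

Here are the two textbook facts used above, in the form in which we used them.

\subsection{The maximum principle on algebraic sets}

\begin{lemma}\label{lem:max}
Let $A\subset\C^m$ be the common zero set of fewer than $m$ polynomials, and let $B$ be a closed ball centered at a point $a\in A$. For every polynomial $f$, there is $x\in A\cap\partial B$ with $|f(x)|\geq|f(a)|$.
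\end{lemma}

\begin{proof}
We use three properties of analytic sets \cite[Chapter~1]{Chirka}. Each equation lowers the local dimension by at most one. A compact analytic subset of a domain in $\C^m$ is finite. A holomorphic function whose modulus attains a maximum on an irreducible analytic set is constant on that set.

Let $Y$ be an irreducible component of $A\cap\operatorname{int}B$ containing $a$. It has positive dimension, so it is not compact, and $\ov Y$ meets $\partial B$. If the maximum of $|f|$ over $\ov Y$ is attained inside $B$, then $f$ is constant on $\ov Y$. So in all cases this maximum is attained on $\ov Y\cap\partial B$.
\end{proof}

\subsection{Conformal maps onto quasidisks}

\begin{lemma}\label{lem:qc}
Let $(\phi_n)$ be a bounded sequence in $\cA$ of injective maps, each sending the unit circle onto a $K$-quasicircle. Assume that their values at three given points of $\ov\D$ converge to three distinct limits. Then a subsequence converges in $\cA$.
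\end{lemma}

\begin{proof}
Write $\phi_n(\D)=f_n(\D)$, where $f_n$ is a $K$-quasiconformal homeomorphism of the sphere. Extending $f_n^{-1}\circ\phi_n$ by reflection in the unit circle, and composing with $f_n$, extends $\phi_n$ to a $K^2$-quasiconformal homeomorphism of the sphere. A family of such maps is equicontinuous for the spherical metric if the images of three given points stay a definite distance apart \cite[Chapter~II, \S4]{LV}. The Arzel\`a--Ascoli theorem gives the result.
\end{proof}

\section{Open questions}

Theorem~\ref{thm:all} places the maximum locus inside $I_{d-1}$ but does not locate it there. In particular it does not address the question, raised in \cite{BCR}, of whether $z^d+\rho z$ is a maximizer when $\theta$ is the golden mean.

The bounded type hypothesis entered only through Siegel's theorem and Theorem~\ref{thm:SZ}. For a general Bruno number, $\partial\Delta(P)$ may contain no critical point, so the sets $E_j$ need not cover $\Lambda$. Is there a natural closed cover of $\Lambda$ by $d-1$ sets on each of which $r$ is a locally uniform limit of moduli of polynomials? The proof of Proposition~\ref{prop:local} would apply to any such cover.

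\end{document}
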